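\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,amsthm}
\newcommand{\F}{\mathbf F_q}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem*{cor}{Corollary}
\begin{document}
\title{Tarry's Problem and Fourier Restriction\\ in Small Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact convergence exponents of the singular integral and the
singular series of Tarry's problem over $\F[T]$, for every set of
exponents and in every characteristic $p$. The exponent of the integral is
computed from base $p$ digits, and it need not be an integer. We also
determine all $L^u\to L^r$ estimates for the Fourier extension operator of
a monomial curve over $\F((x))$, including those on the scaling line.
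\end{abstract}

\section{INTRODUCTION}

Let $J$ be a finite set of positive integers, with largest element $k\ge2$
and sum $\kappa$. When the circle method is applied to the system
$$
t_1^j+\cdots+t_s^j=t_{s+1}^j+\cdots+t_{2s}^j,\qquad j\in J,
$$
the main term contains a singular integral and a singular series. They are
the moments of order $r=2s$ of an oscillatory integral and of a complete
exponential sum with the phase $\sum_{j\in J}\xi_jt^j$. The problem of
finding all $r$ for which they converge goes back to Hua [11], who showed
that for $J=\{1,\ldots,k\}$, $k\ge3$, the series converges exactly when
$r>\kappa+2$. Arkhipov, Chubarikov and Karatsuba [1] proved that the
integral converges exactly when $r>\kappa+1$ if $J=\{1,\ldots,k\}$, and
exactly when $r>\kappa$ for any other $J$. Wright [19] obtained the same
exponents over $\mathbf C$. See [7] for number fields and [2] for two
variables.

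The singular integral also governs Fourier restriction to the curve
$(t^j)_{j\in J}$. For the real moment curve, the sharp restriction theorem
is due to Drury [6], after work of Prestini [15] and Christ [5].
Non-Archimedean versions of the restriction problem were studied by Hickman
and Wright [9].

This paper treats both problems in characteristic $p$. The new case is
$p\le k$. Here the $p$-th derivative of every phase is zero, and the torsion
of the curve vanishes identically once $J$ has at least $p$ elements.
Moreover, additive characters do not distinguish a term $ah^{pm}$ of a Taylor
expansion from a suitable term $bh^m$. Kuo, Liu and Zhao [12, 13]
developed the circle method for such systems over $\F[T]$ when the number of
variables is large enough, and Wooley [18] proved the main conjecture in
Vinogradov's mean value theorem for $p>k$. To our knowledge, neither the
exact convergence exponents nor the sharp restriction range was known for
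$p\le k$, even for the basic system $J=\{j\le k:\ p\nmid j\}$.

We find all of them, for every $J$. The singular integral converges if and
only if
$$
r>\kappa+\max(1-\ep,0),
$$
where $\ep\ge0$ is a rational number read off from the base $p$ expansions
of the elements of $J$ (Theorem 1). For $p>k$ this is the classical
alternative between $\kappa+1$ and $\kappa$. For $p\le k$ intermediate
values occur. Thus the exponent is $38/3$ for $p=3$, $J=\{1,4,7\}$. The
exponent of the singular series is always an integer (Theorem 2).
Theorem 3 gives the full range of restriction estimates.

The main tool is a system of additive substitutes for Taylor coefficients,
built with the Cartier operator. They detect the balls on which a phase does
not oscillate. The set of phases which do not oscillate on a given ball is
a box in the classical theory. Here it is only an additive group, and the
fractional exponents come from its volume.

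\section{PRELIMINARIES}

\subsection{{\it Notation}}

Let $K=\F((x))$ have characteristic $p$, let $|x|=q^{-1}$, and let
$O=\F[[x]]$. The Haar measure of a set is also denoted by $|\cdot|$, with
$|O|=1$. Put
$$
\psi\Bigl(\sum c_ix^i\Bigr)=\exp\bigl(2\pi\sqrt{-1}\,
\mathrm{Tr}_{\F/\Fp}(c_{-1})/p\bigr).
$$
For the pairing $\psi(\xi\cdot y)$ on $K^n$, the annihilator of a compact
open subgroup $G$ has measure $|G|^{-1}$.

Throughout, $J\ne\{1\}$ is a nonempty finite set of positive integers prime
to $p$. We write $n=\#J$, $k=\max J$, $\kappa=\sum_{j\in J}j$, and
$$
\gamma(t)=(t^j)_{j\in J},\qquad f_\xi(t)=\xi\cdot\gamma(t),\qquad
I(\xi)=\int_O\psi(f_\xi(t))\,dt,\quad \xi\in K^n .
$$
The singular integral is $\int_{K^n}|I(\xi)|^r\,d\xi$.

\subsection{{\it Sets of Exponents}}

We call $J$ {\it closed} if $j\in J$ and $\binom{j-1}{i-1}\not\equiv0\pmod p$
imply $i\in J$. By Lucas' theorem, this says that the set $J-1$ is stable
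under lowering base $p$ digits. A closed set contains $1$.

An integer $j>p$ prime to $p$ can be written uniquely as
\begin{equation}\label{parent}
j=c+p^ej^-,\qquad 1\le c\le p-1,\quad e\ge1,\quad p\nmid j^- .
\end{equation}
Thus $j^-$ is obtained by erasing the last digit of $j$ and then all trailing
zeros. For $j<p$ we leave $j^-$ undefined.

Let $J$ be closed. The elements of
$$
M=\{j^-:\ j\in J,\ j>p\}\setminus J
$$
will be called {\it gaps}. For $m\in M$, let $J_m$ consist of those $j\in J$
for which $m$ is the first term of the sequence $j,j^-,(j^-)^-,\ldots$ lying
outside $J$. For $j\in J_m$ let $d(j)$ be the number of digits erased in
passing from $j$ to $m$. Set
$$
\ep_m=\max_{j\in J_m}\Bigl(\frac{j}{p^{d(j)}}-m\Bigr)\in(0,1),\qquad
\ep=\sum_{m\in M}\ep_m .
$$
If $J$ is not closed, we put $M=\emptyset$ and $\ep=1$. In all cases, let
$$
r_J=\kappa+\max(1-\ep,0).
$$
We call $J$ {\it complete} if $\ep=0$, that is, if $J$ is closed and has no
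gaps. Put $\theta=0$ if $J$ is complete, and $\theta=1$ otherwise. The set
$\{j\le k:\ p\nmid j\}$ is complete. For $p>k$ it is the only closed set with
largest element $k$.

Every gap is at least $2$. So the sets $J_m$, which are nonempty and
disjoint, consist of integers $\ge5$. Hence
\begin{equation}\label{kappa}
\kappa\ge 2n-1+3\,\#M .
\end{equation}

\subsection{{\it Reduced Taylor Coefficients}}

The Cartier operator [4] acts on $K$ by
$\C(\sum c_ix^i)=\sum c_{pi+p-1}^{1/p}x^i$. It is additive, and
\begin{equation}\label{cartier}
\C(ab^p)=b\,\C a,\qquad \psi(\C a)=\psi(a),\qquad
\C(x^{-N}O)\subset x^{-\lceil N/p\rceil}O .
\end{equation}
In particular, $\C$ preserves $x^{-N}O$ for $N\ge0$, and maps it into
$x^{1-N}O$ for $N\ge2$.

By (\ref{cartier}), $\psi(at^{pm})=\psi((\C a)t^m)$. This is why exponents
divisible by $p$ are excluded. The kernel of $\C$ is unbounded, so with such
an exponent $I$ would equal $1$ on a set of infinite measure.

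We use the following form of the Artin--Schreier reduction. For
$F=\sum F_ih^i\in K[h]$, put
$$
\R F=\sum_{j\ge1,\ p\nmid j}\Bigl(\sum_{e\ge0}\C^eF_{jp^e}\Bigr)h^j .
$$

\begin{lem}
For all $a,b,t\in K$ we have $\psi(F(t))=\psi(F(0))\,\psi(\R F(t))$ and
$$
\R\bigl(F(a+bh)\bigr)=\R\bigl((\R F)(a+bh)\bigr).
$$
\end{lem}

{\it Proof}. The first identity follows from (\ref{cartier}). Consider the
additive group generated by the constants and the polynomials
$cG^p-(\C c)G$, where $c\in K$ and $G\in K[h]$. It contains $F-\R F$, is
annihilated by $\R$, and is stable under the substitution $h\mapsto a+bh$.
This gives the second identity. $\quad\Box$

\medskip
Let $f^{[i]}(a)$ be the coefficient of $h^i$ in $f(a+h)$. The {\it reduced
Taylor coefficients} of a polynomial $f$ are
$$
D_jf(a)=f^{[j]}(a)+\C f^{[jp]}(a)+\C^2f^{[jp^2]}(a)+\cdots,\qquad p\nmid j .
$$
The {\it reduced phase} of $f$ on a ball $B=a+x^lO$ is
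$$
\R\bigl(f(a+x^lh)\bigr)=\sum_{p\nmid j}D_jf(a)\,x^{lj}h^j .
$$
The {\it level} of $B$ for $f$ is the least integer $N\ge0$ such that the
reduced phase belongs to $x^{-N}O[h]$. By Lemma 1 and (\ref{cartier}), the
level does not depend on the choice of $a\in B$. A ball of level $0$ is
called {\it flat}. The function $\psi\circ f$ is constant on a flat ball.

\section{FLAT BALLS}

For $N=0,1$, let $V^N(B)$ be the additive group of all $\xi\in K^n$ such that
$B$ has level at most $N$ for $f_\xi$. In this section we estimate its
measure.

A ball in $O$ has the form $x^iO$, or the form $a(1+x^lO)$ with $|a|=q^{-i}$
and $l\ge1$. For given $i$ and $l$ there are $(q-1)q^{l-1}$ balls of the second
kind. Put $v_l^N=|V^N(1+x^lO)|$. The substitution $t\mapsto at$ replaces
$\xi_j$ by $a^j\xi_j$, so that
\begin{equation}\label{scale}
|V^N(x^iO)|=q^{i\kappa+nN},\qquad |V^N(a(1+x^lO))|=q^{i\kappa}v_l^N .
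\end{equation}

Let $W$ be the $\Fp$-span of the polynomials $(1+h)^{j-1}$, $j\in J$. It has a
basis $w_1,\ldots,w_n$ with
\begin{equation}\label{orders}
w_i(h)=h^{j_i-1}+\mbox{higher terms},\qquad j_1<\cdots<j_n .
\end{equation}
Each element of $W$ is the derivative of a polynomial, so $p\nmid j_i$.

\begin{lem}
If $J$ is not closed, then $\sum j_i\le\kappa-1$ and
$v_l^N\le q^{l(\kappa-1)+nN}$.
\end{lem}

{\it Proof}. Write $J=\{k_1<\cdots<k_n\}$. The elements of $W$ of degree less
than $k_i$ form a space of dimension $i$. This space contains a nonzero
polynomial vanishing at $0$ to order at least $j_i-1$. Hence $j_i\le k_i$, and
equality implies $h^{k_i-1}\in W$. If equality held for all $i$, then, with
$t=1+h$, every $(t-1)^{j-1}$, $j\in J$, would be a combination of the monomials
$t^{k_i-1}$. This would mean that $J$ is closed. Thus $\sum j_i\le\kappa-1$.

By (\ref{orders}), the coordinates $\eta_i=f_\xi^{[j_i]}(1)$ are obtained from
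$\xi$ by a matrix in $GL_n(\Fp)$. The difference $D_{j_i}f_\xi(1)-\eta_i$ is a
sum of positive powers of $\C$ applied to $\Fp$-linear forms in $\eta$. Since
$\C$ preserves $x^{-1}O$ and lowers every pole order $\ge2$, the map
$\eta\mapsto(D_{j_i}f_\xi(1))_{i\le n}$ induces an injective endomorphism of
$(K/x^{-1}O)^n$. It sends $V^N(1+x^lO)$ into the box $\prod_ix^{-lj_i-N}O$,
which contains $(x^{-1}O)^n$. Counting cosets, we see that $v_l^N$ is at most
the measure of this box. $\quad\Box$

\medskip
Now let $J$ be closed. In the notation (\ref{parent}), define an additive map
$L:K^{J\cup M}\to K^J$ by
$$
L(z)_j=z_j\quad(j<p),\qquad L(z)_j=z_j-(-1)^cz_{j^-}^{p^e}\quad(j>p).
$$
For $l\ge1$, put
$$
Z_l=\prod_{j\in J\cup M}x^{lj}O,\qquad
Y_l=\prod_{m\in M}x^{lm+\lceil l\ep_m\rceil}O .
$$

\begin{lem}
Let $J$ be closed.

{\rm(i)} The vector $L\bigl((h^j)_{j\in J\cup M}\bigr)$ is obtained from
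$\gamma(1+h)-\gamma(1)$ by a unitriangular matrix over $\Fp$.

{\rm(ii)} The projection of $Z_l\cap\ker L$ to $K^M$ is $Y_l$.

{\rm(iii)} The group $V^0(1+x^lO)$ is compact and open, and
$$
v_l^0=q^{\,l\kappa-\sum_{m\in M}\lceil l\ep_m\rceil},\qquad
v_l^1\le q^{\,n+\#M}v_l^0 .
$$
\end{lem}

{\it Proof}. (i) Let $j=pb+c\in J$ with $1\le c<p$, and let $t=1+h$. The
polynomial
$$
h^{pb}\bigl(h^c-(-1)^c\bigr)=(t^p-1)^b\bigl((t-1)^c-(-1)^c\bigr)
$$
is monic of degree $j$. It is a combination of monomials $t^{pb'+c'}$ with
$\binom b{b'}\not\equiv0\pmod p$ and $1\le c'\le c$. These exponents belong to
$J$ by Lucas' theorem. After its value at $h=0$ is subtracted, the left-hand
side becomes the $j$-th coordinate of $L((h^i)_{i\in J\cup M})$.

(ii) On $\ker L$ the coordinates $z_m$, $m\in M$, are free. We have
$z_j=\pm z_m^{p^{d(j)}}$ for $j\in J_m$, and $z_j=0$ for all other $j\in J$.
Such a vector lies in $Z_l$ if and only if $|z_m|\le q^{-l(m+\ep_m)}$ for all
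$m\in M$.

(iii) By (i), $f_\xi(1+h)-f_\xi(1)=\eta\cdot L((h^j))$, where $\eta$ is
obtained from $\xi$ by a unitriangular matrix over $\Fp$, and $\eta_k=\xi_k$.
Setting $\eta_i=0$ for $i\notin J$, we get
\begin{equation}\label{Deta}
D_if_\xi(1)=\eta_i-\sum_{j\in J,\ j^-=i}(-1)^c\,\C^e\eta_j ,
\end{equation}
where $c$ and $e$ depend on $j$ as in (\ref{parent}). Thus $D_if_\xi(1)=0$ for
$i\notin J\cup M$. The index of $V^0(1+x^lO)$ in $V^1(1+x^lO)$ is therefore at
most $q^{n+\#M}$.

By (\ref{cartier}) and (\ref{Deta}),
$\psi(\eta\cdot L(z))=\psi\bigl(\sum_iD_if_\xi(1)z_i\bigr)$ for all $z$. So in
the coordinates $\eta$ the group $V^0(1+x^lO)$ is the annihilator of $L(Z_l)$.
The map $z\mapsto(L(z),(z_m)_{m\in M})$ is a continuous additive bijection.
It changes each coordinate by a function of an earlier one, and hence
preserves measure. By (ii) and Fubini's theorem, $|Z_l|=|L(Z_l)|\,|Y_l|$. Thus
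the compact group $L(Z_l)$ is open, and $v_l^0=|Y_l|/|Z_l|$. $\quad\Box$

\medskip
Lemmas 2 and 3, together with (\ref{kappa}), show that for every $J$
\begin{equation}\label{vol}
v_l^N\le q^{\,l\kappa-\lceil l\ep\rceil+N(\kappa+1)/2},\qquad N=0,1 .
\end{equation}

\section{THE SINGULAR INTEGRAL}

Since $I=1$ on $O^n$, the singular integral equals $1+\sigma(r)$, where
$$
\sigma(r)=\int_{K^n\setminus O^n}|I(\xi)|^r\,d\xi .
$$
We estimate $\sigma(r)$ from both sides, keeping track of the dependence on $q$
for use in Section 5. The upper bound uses Hua's induction on the
multiplicities of critical points [10], applied to reduced phases.

\begin{lem}
Let $f\in K[t]$, $\deg f\le k$. There are at most $k-1$ disjoint balls
$B\subset O$, each of level $0$ or $1$, such that
$\int_O\psi(f)=\sum_B\int_B\psi(f)$. For a ball of level $1$,
$$
\Bigl|\int_B\psi(f(t))\,dt\Bigr|\le(k-1)q^{-1/2}|B| .
$$
\end{lem}

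{\it Proof}. Let $B=a+x^lO$ have level $N\ge1$ and reduced phase $F$. Let
$\overline F\in\F[h]$ be the reduction of $x^NF$ modulo $x$. It is nonzero, and
its degree is prime to $p$. Put $\mu(B)=\deg\overline F-1=\deg\overline F{}'$.

If $N=1$, then up to a factor of modulus $1$ the integral over $B$ is $|B|/q$
times the exponential sum of $\overline F$ over $\F$. By Weil's theorem
[14, Theorem 5.38], this sum has modulus at most $\mu(B)\sqrt q$. This proves
the last assertion.

We show by induction on $N\ge1$ that the integral over $B$ is the sum of the
integrals over at most $\mu(B)$ disjoint subballs of level $\le1$. For $N=1$,
take $B$ itself if $\mu(B)\ge1$. If $\mu(B)=0$, the integral vanishes.

Let $N\ge2$. For $c\in\F$, consider the ball $B_c=a+x^lc+x^{l+1}O$. By Lemma 1
its reduced phase is $G(xh)$, where $G=\R(F(c+h))$. By (\ref{cartier}),
$x^NG\in O[h]$, and $x^NG_j\equiv\overline F{}^{[j]}(c)\pmod x$ for $p\nmid j$.
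Let $\mu_c\ge0$ be the order of vanishing of $\overline F{}'$ at $c$. Then
$p\nmid\mu_c+1$ and $|G_{\mu_c+1}|=q^N$. So the coefficient of $h^{\mu_c+1}$ in
$G(xh)$ has absolute value $q^{N-\mu_c-1}$, and all higher coefficients are
strictly smaller.

The level of $B_c$ is less than $N$. If it is positive, then
$\mu(B_c)\le\mu_c$, and the induction hypothesis applies. If it is zero, then
$\mu_c\ge N-1\ge1$, and we take $B_c$ itself. Since $\sum_c\mu_c\le\mu(B)$, the
induction is complete. Finally, either $O$ is flat or $\mu(O)\le k-1$.
$\quad\Box$

\medskip
Lemma 4 gives, with $C$ depending only on $k$ and $r>0$,
$$
|I|^r\le C\sum_{B\subset O}|B|^r\bigl(1_{V^0(B)}+q^{-r/2}1_{V^1(B)}\bigr).
$$
We integrate over the complement of $O^n=V^0(O)$ and use (\ref{scale}) and
(\ref{vol}). The result is
\begin{multline}\label{upper}
\sigma(r)\le Cq^{n-r/2}+C\bigl(1+q^{(\kappa+1-r)/2}\bigr)\\
\times\Bigl(\sum_{i\ge1}q^{i(\kappa-r)}+
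\sum_{i\ge0}q^{i(\kappa-r)}\sum_{l\ge1}q^{l(\kappa+1-r)-\lceil l\ep\rceil}\Bigr).
\end{multline}

\begin{lem}
Let $r\ge1$. Then
\begin{equation}\label{low1}
\sigma(r)\ge2^{-r}\sum_{i\ge1}q^{i(\kappa-r)} .
\end{equation}
If $J$ is closed, then also
\begin{equation}\label{low2}
\sigma(r)\ge2^{-r-1}q^{-\theta}\sum_{l\ge1}q^{l(1-r)}v_l^0 .
\end{equation}
\end{lem}

{\it Proof}. For a compact open subgroup $V\subset K^n$ and $a\in O$,
orthogonality of characters gives
\begin{equation}\label{orth}
\int_VI(\xi)\psi(-f_\xi(a))\,d\xi=|V|\,|T(V,a)|,
\end{equation}
where $T(V,a)$ is the set of $t\in O$ such that $\psi(f_\xi(t))=\psi(f_\xi(a))$
for all $\xi\in V$.

For $V_i=V^0(x^iO)$ we have $T(V_i,0)=x^iO$. Subtracting (\ref{orth}) for
$V_{i-1}$ from (\ref{orth}) for $V_i$, we find that
$$
\int_{V_i\setminus V_{i-1}}|I|\ge q^{i(\kappa-1)}-q^{(i-1)(\kappa-1)}
\ge\tfrac12q^{-i}|V_i| .
$$
H\"older's inequality and summation over $i\ge1$ give (\ref{low1}).

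Let $J$ be closed and $l\ge1$. Put
$$
V=V^0(1+x^lO),\qquad H=\{\xi\in V:\ |\xi_k|<q^{lk-\theta}\}.
$$
We claim that $H\ne V$. If $J$ is complete, the triangular system (\ref{Deta})
lets us prescribe $D_kf_\xi(1)=\xi_k=x^{-lk}$ and make all other $D_if_\xi(1)$
zero. Otherwise, choose $\eta_k\in\{x^{-lk},x^{1-lk}\}$ with $\C\eta_k=0$, and
put $\eta_j=0$ for $j\ne k$. In both cases $\xi\in V\setminus H$. Hence
$|H|\le|V|/2$.

Both groups contain the phases $\xi_1t$ with $|\xi_1|\le q^l$. Therefore
$T(V,1)=T(H,1)=1+x^lO$. As before, (\ref{orth}) and H\"older's inequality yield
\begin{equation}\label{piece}
\int_{V\setminus H}|I|^r\ge2^{-r}q^{-lr}v_l^0 .
\end{equation}
Let $a$ run through representatives of the $(q-1)q^{l-1}$ classes of units
modulo $x^l$, and put $\Omega_{l,a}=\{\xi:\ (a^j\xi_j)_{j\in J}\in V\setminus H\}$.
The substitution $t\mapsto at$ shows that (\ref{piece}) holds for each
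$\Omega_{l,a}$ in place of $V\setminus H$. On $\Omega_{l,a}$ we have
$q^{lk-\theta}\le|\xi_k|\le q^{lk}$. So these sets avoid $O^n$, and sets with
different $l$ are disjoint.

Suppose that $\xi\in\Omega_{l,a}\cap\Omega_{l,a'}$, where $a'=a+x^lb$. The
reduced phase $F$ of $f_\xi$ on $a+x^lO$ belongs to $O[h]$, and
$|F_k|\ge q^{-\theta}$. Since $a'+x^lO$ is flat too, Lemma 1 gives
$$
D_1F(b)=F'(b)+\sum_{e\ge1}\C^eF^{[p^e]}(b)\in O .
$$
If $|b|>q^\theta$, then $|kF_kb^{k-1}|>|b|^{k-2}\ge1$, while all other terms
have absolute value at most $|b|^{k-2}$. This is impossible. Hence each $\xi$
lies in at most $q^\theta$ of the sets $\Omega_{l,a}$, and (\ref{low2})
follows. $\quad\Box$

\begin{teo}
Let $r>0$. The integral $\int_{K^n}|I(\xi)|^r\,d\xi$ converges if and only if
$r>r_J$.
\end{teo}

{\it Proof}. If $r>\max(\kappa,\kappa+1-\ep)=r_J$, the right-hand side of
(\ref{upper}) is finite. Since $|I|\le1$, it remains to prove divergence for
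$r=r_J$. If $r_J=\kappa$, we use (\ref{low1}). Otherwise $J$ is closed and
$r_J=\kappa+1-\ep$. By Lemma 3, $v_l^0\ge q^{l(\kappa-\ep)-\#M}$, so the series
(\ref{low2}) diverges. $\quad\Box$

\medskip
For example, let $p$ be odd and $J=\{1,\,p^e+1,\,2p^e+1\}$ with $e\ge1$. This
set is closed, its only gap is $2$, and $\ep=p^{-e}$. Thus
$$
r_J=3p^e+4-p^{-e}.
$$
For $p=2$ and $J=\{1,5,9,13\}$, the only gap is $13^-=3$. Here $\ep=1/4$ and
$r_J=115/4$.

\section{THE SINGULAR SERIES}

Let $\chi$ be the character of $\F(T)/\F[T]$ given by
$\chi(\alpha)=\exp(2\pi\sqrt{-1}\,\mathrm{Tr}(c)/p)$, where $c$ is the
coefficient of $T^{-1}$ in the expansion of $\alpha$ at infinity. For
$\alpha\in(\F(T)/\F[T])^n$ with a common denominator $g$, put
$$
S(\alpha)=q^{-\deg g}\sum_{t\bmod g}\chi(f_\alpha(t)).
$$
The singular series is $\mathfrak S(r)=\sum_\alpha|S(\alpha)|^r$.

\begin{teo}
Let $r>0$. If $J$ is complete, the series $\mathfrak S(r)$ converges if and
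only if $r>\max(2n+2,\kappa+2)$. Otherwise it converges if and only if
$r>\max(2n+2,\kappa+1)$.
\end{teo}

{\it Proof}. Let $P$ run through the monic irreducible polynomials. The
completion $K_P$ is a field of Laurent series over a field with
$q_P=q^{\deg P}$ elements. Let $O_P$ be its ring of integers. By partial
fractions, $\F(T)/\F[T]=\bigoplus_PK_P/O_P$. The restriction of $\chi$ to
$K_P/O_P$ is nontrivial on $P^{-1}O_P/O_P$. It therefore differs from the
character $\psi$ of $K_P$ only by a unit factor in the argument. The Chinese
remainder theorem now gives
$$
\mathfrak S(r)=\prod_P(1+\sigma_P(r)),
$$
where $\sigma_P$ is the function $\sigma$ for the field $K_P$. So
$\mathfrak S(r)$ converges exactly when $\sum_P\sigma_P(r)$ does. Recall that
$\sum_Pq_P^{-s}$ converges exactly when $s>1$.

If $r>\kappa+1$, then (\ref{upper}) and the inequality
$\lceil l\ep\rceil\ge\theta$ give
$$
\sigma_P(r)\le C\bigl(q_P^{\,n-r/2}+q_P^{\,\kappa+1-\theta-r}\bigr)
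$$
with $C$ independent of $P$. This proves convergence in the stated range.

By (\ref{low1}), $\sigma_P(\kappa+1)\ge c/q_P$ with $c>0$ independent of $P$.
If $J$ is complete, the term $l=1$ of (\ref{low2}) gives
$\sigma_P(\kappa+2)\ge c/q_P$. Since $|S|\le1$, it remains to prove divergence
for $r=2n+2$. We may assume that $n\ge2$ or $J=\{2\}$, because otherwise
$2n+2\le\kappa+1$.

Let $N_P$ be the number of pairs $(t,t')$ in the residue field of $K_P$ with
$\gamma(t)=\gamma(t')$. Then $N_P\ge q_P$, and $N_P=2q_P-1$ if $J=\{2\}$. By
orthogonality, the integral of $|I|^2$ over $(P^{-1}O_P)^n\setminus O_P^n$
equals
$$
q_P^{\,n-2}N_P-1\ge\tfrac12q_P^{\,n-1}.
$$
This set has measure less than $q_P^n$, so H\"older's inequality gives
$\sigma_P(2n+2)\ge2^{-n-1}/q_P$. $\quad\Box$

\section{FOURIER RESTRICTION}

The extension operator of the curve $\gamma$, which is adjoint to the
restriction of the Fourier transform to $\gamma(O)$, is
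$$
\E g(\xi)=\int_Og(t)\psi(f_\xi(t))\,dt,\qquad g\in L^1(O).
$$
In this section constants may depend on $q$, $J$ and the exponents.

We obtain a multilinear estimate from a Jacobian bound, as in [5, 15], and pass
to a linear estimate by the method of Bourgain and Guth [3]. That method was
applied to real curves by Ham and Lee [8]. To reach the scaling line, we cut
the support of $g$ into pieces of equal measure. To avoid the zeros of the
Jacobian, we multiply only pieces lying at different distances from one point.

Number the elements of $\F$ by $0,\ldots,q-1$, and read the coefficients of
$t\in O$ as base $q$ digits. Apart from countable sets, which we disregard,
this is a measure-preserving bijection $O\to[0,1]$ taking balls to $q$-adic
intervals. We can thus speak of {\it intervals} in $O$. Sets $U_1,\ldots,U_s$
are called {\it $\delta$-lacunary about $a$} if
$$
\delta\le|t_1-a|<|t_2-a|<\cdots<|t_s-a|\quad\mbox{for all }t_i\in U_i .
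$$

\begin{lem}
There is an integer $A=A(q,s)$ with the following property. Among any $A$
disjoint intervals of measure at least $\delta$ in a ball $B_0$, there are $s$
which, suitably ordered, are $\delta$-lacunary about a point of $B_0$.
\end{lem}

{\it Proof}. Let $\nu(B)$ be the number of the given intervals contained in a
ball $B$. Suppose that $\nu(B)\ge q+2$, and take a minimal ball $B'\subset B$
with $\nu(B')\ge\nu(B)-2$. At most $q-1$ intervals meet more than one of the $q$
maximal proper subballs of $B'$. So one of these subballs, $B^*$, satisfies
$$
(\nu(B)-q-1)/q\le\nu(B^*)\le\nu(B)-3 .
$$
At most two intervals meet $B^*$ without lying in it. Hence some interval lies
in $B\setminus B^*$.

For large $A$ this step can be performed $s$ times. We get balls
$B_0\supset B_1\supset\cdots\supset B_s$ with $\nu(B_s)\ge1$, so that
$|B_s|\ge\delta$, and an interval in each $B_{i-1}\setminus B_i$. If $a\in B_s$
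and $t\in B_{i-1}\setminus B_i$, then $|B_i|<|t-a|\le|B_{i-1}|$. So these
intervals, in reverse order, are $\delta$-lacunary about $a$. $\quad\Box$

\medskip
Let us say that a number $\lambda$ is {\it admissible} on a ball $B_0\subset O$
if there are $C$ and an integer $s$, with $2\le2s\le\lambda+1$, such that
\begin{equation}\label{multi}
\int_{K^n}\prod_{i=1}^s|\E g_i|^2\,d\xi\le C\delta^{2s-\lambda}
\end{equation}
whenever $0<\delta\le1$, $|g_i|\le1_{U_i}$, $|U_i|\le\delta$, and the sets
$U_i\subset B_0$ are $\delta$-lacunary about a point of $B_0$.

\begin{lem}
If $J$ is complete, then $\kappa$ is admissible on $O$. Otherwise every
$\lambda>r_J-1$ is admissible on $1+xO$.
\end{lem}

{\it Proof}. The product $\prod\E g_i$ is the Fourier transform of the image of
the measure $\prod g_i(t_i)\,dt_i$ under the map
$(t_i)\mapsto\sum\gamma(t_i)$. This image has total variation at most
$\delta^s$. By Plancherel's theorem, it suffices to show that the image of the
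Haar measure on $U_1\times\cdots\times U_s$ has density at most
$C\delta^{s-\lambda}$.

We use two facts. First, suppose that a polynomial map $K^s\to K^s$ of degree
at most $k$ has Jacobian of absolute value at least $\Delta>0$ on a set $U$.
Then the image of the Haar measure on $U$ has density at most $k^s/\Delta$.
This follows from the change of variables formula, because by B\'ezout's
theorem a fibre has at most $k^s$ points with nonzero Jacobian. Second, if
$0<|h_1|<\cdots<|h_s|$, $e_1<\cdots<e_s$ and $|b_{ij}|=|h_i|^{e_j}$, then
\begin{equation}\label{det}
|\det(b_{ij})|=\prod_{i=1}^s|h_i|^{e_i}.
\end{equation}
Indeed, by the rearrangement inequality the diagonal term is strictly larger
than every other term of the determinant.

Let the sets $U_i$ be $\delta$-lacunary about $a$. If $J$ is complete, take
$s=n$. Then $2s\le\kappa+1$ by (\ref{kappa}). Since $J$ is closed, the
polynomials $(t-a)^{j-1}$, $j\in J$, are obtained from the $t^{j-1}$, $j\in J$,
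by a unitriangular matrix. The Jacobian thus has absolute value
$|\det((t_i-a)^{j-1})|\ge\delta^{\kappa-n}$, as required.

In the other cases $a\in1+xO$. We write $t_i=a(1+h_i)$, so that
$\delta\le|h_1|<\cdots<|h_s|<1$. The factors $a^j$ are units, and it suffices
to study the map $(h_i)\mapsto\sum\gamma(1+h_i)$.

If $J$ is not closed, take $s=n$. By (\ref{orders}), (\ref{det}) and Lemma 2,
the Jacobian has absolute value $\prod|h_i|^{j_i-1}\ge\delta^{\kappa-1-n}$.
Also $2n\le1+\sum j_i\le\kappa$. Since $r_J=\kappa$, this settles the case.

Finally, let $J$ be closed and $M\ne\emptyset$. For $m\in M$, choose
$j(m)\in J_m$ at which the maximum defining $\ep_m$ is attained, and put
$\tau_m=p^{-d(j(m))}$. Then $m+\ep_m=j(m)\tau_m$, and $\ep_m$ is a positive
integer multiple of $\tau_m$. Choose integer multiples $\ep'_m\in[0,\ep_m]$ of
$\tau_m$ with
$$
\sum_{m\in M}\ep_m'=\min(\ep,1).
$$
For $\ep\le1$ we take $\ep_m'=\ep_m$. For $\ep>1$, split each $\ep_m$ into
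summands $\tau_m$, and add all the summands in nonincreasing order. As they are
powers of $1/p$, one of the partial sums equals $1$.

Put $M'=\{m:\ \ep_m'>0\}$ and $\omega=\sum_{m\in M'}(m+\ep_m')$. We claim that
\begin{equation}\label{omega}
\omega\le k-1 .
\end{equation}
For $m\in M'$ we have $m+\ep_m'\le j(m)\tau_m\le j(m)\ep_m'$. If $\ep<1$, let
$\tau=\min\tau_m$. Then $\ep\le1-\tau$ and $k\tau>1$, so that
$\omega\le k\ep<k-1$. If $\ep\ge1$, then $\omega$ is an integer. It is bounded by
a convex combination, with positive weights, of at least two distinct numbers
$j(m)\le k$. Hence $\omega<k$, and (\ref{omega}) is proved.

Take $s=n+\#M'$. By (\ref{kappa}), $2s\le\kappa<\lambda+1$. Put
$z_j=\sum_ih_i^j$ for $j\in J\cup M$. By Lemma 3(i) and the additivity of $L$,
it suffices to bound the density of $y=L(z)$. Consider the part of the domain
where $|h_s|=\rho=q^{-l}$, and on it the map
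$$
(h_1,\ldots,h_s)\mapsto\bigl(y,(z_m)_{m\in M'}\bigr)\in K^s .
$$
Since $p$-th powers have zero derivative, its Jacobian is
$\det(jh_i^{j-1})$, where $j$ runs through $J\cup M'$. The largest of these $j$
is $k$. With $\kappa'=\kappa+\sum_{m\in M'}m$, formula (\ref{det}) bounds the
absolute value of the Jacobian below by
$$
(\rho/\delta)^{k-1}\delta^{\kappa'-s}.
$$

On this part of the domain $z\in Z_l$. By Lemma 3(ii), for fixed $y$ the vector
$(z_m)_{m\in M'}$ lies in one coset of the projection of $Y_l$ to $K^{M'}$. This
coset has measure at most $\rho^\omega$. Integrating over it and using
(\ref{omega}), we find that the contribution to the density of $y$ is at most
$$
k^s\rho^\omega(\delta/\rho)^{k-1}\delta^{s-\kappa'}
\le k^s\delta^{s-\kappa'+\omega}=k^s\delta^{s-(r_J-1)} .
$$
There are at most $\log_q(1/\delta)$ values of $l$. Since $\lambda>r_J-1$, the
total is at most $C\delta^{s-\lambda}$. $\quad\Box$

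\begin{lem}
Let $\lambda$ be admissible on $B_0$, and let $r>\lambda+1$. If $U\subset B_0$
and $|g|\le1_U$, then $\|\E g\|_r\le C|U|^{1-\lambda/r}$.
\end{lem}

{\it Proof}. Fix a compact set $X\subset K^n$. Let $\Lambda$ be the least
constant such that $\int_X|\E g|^r\le\Lambda|U|^{r-\lambda}$ for all such $U$
and $g$. It is finite, because $|\E g|\le|U|\le1$.

Let $s$ be as in (\ref{multi}), let $A$ be as in Lemma 6, and let $Q\ge A$ be an
integer. Cut $B_0$ into $Q$ intervals, each containing a part of $U$ of measure
$\delta=|U|/Q$. Write $g=\sum g_i$ accordingly. For a given $\xi$, take the $A$
indices with the largest values of $|\E g_i(\xi)|$, and let $b$ be the least of
these values. Then
$$
|\E g(\xi)|\le A\max_i|\E g_i(\xi)|+Qb,\qquad b\le\delta .
$$
By Lemma 6, these $A$ indices contain a set $\Sigma$ of $s$ indices whose
intervals are $\delta$-lacunary. Since $r>2s$, we have
$b^r\le\delta^{r-2s}\prod_{i\in\Sigma}|\E g_i(\xi)|^2$. Hence, at every point,
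$$
|\E g|^r\le(2A)^r\sum_{i=1}^Q|\E g_i|^r
+(2Q)^r\delta^{r-2s}\sum_\Sigma\prod_{i\in\Sigma}|\E g_i|^2,
$$
where $\Sigma$ runs through all such lacunary sets of indices. Integrating over
$X$ and using (\ref{multi}), we obtain
$$
\Lambda\le(2A)^rQ^{1+\lambda-r}\Lambda+C_Q ,
$$
with $C_Q$ independent of $X$. For large $Q$ the coefficient of $\Lambda$ on the
right is at most $1/2$. Thus $\Lambda\le2C_Q$ for every $X$. $\quad\Box$

\begin{teo}
Let $1\le u\le\infty$ and $1\le r<\infty$. The operator $\E$ is bounded from
$L^u(O)$ to $L^r(K^n)$ if and only if $r>r_J$ and one of the following holds:
$$
\frac1u+\frac\kappa r<1;\qquad\qquad
\frac1u+\frac\kappa r=1\ \mbox{ and }\ u\le r .
$$
\end{teo}

{\it Proof}. We first show that for $r>r_J$
\begin{equation}\label{restricted}
\|\E g\|_r\le C|U|^{1-\kappa/r}\quad\mbox{whenever }|g|\le1_U,\ U\subset O .
\end{equation}
For complete $J$ this follows from Lemmas 7 and 8. Otherwise $r_J<\kappa+1$, and
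we choose $\lambda$ with $r_J-1<\lambda<\min(\kappa,r-1)$. For a function $g$
supported in $aO$, a change of variables gives
\begin{equation}\label{dil}
\|\E g\|_r=|a|^{1-\kappa/r}\,\|\E(g(a\,\cdot))\|_r .
\end{equation}
The set $\{|t|=q^{-i}\}$ is a union of $q-1$ balls $a(1+xO)$. Applying
(\ref{dil}) and Lemmas 7 and 8 to each of them, we get
$$
\|\E g\|_r\le C\sum_{i\ge0}q^{-i(1-\kappa/r)}\min(1,q^i|U|)^{1-\lambda/r}.
$$
Since $\lambda<\kappa<r$, the terms increase geometrically while $q^i|U|\le1$,
and decrease geometrically afterwards. This proves (\ref{restricted}).

Put $1/u(r)=1-\kappa/r$. By (\ref{restricted}), $\E$ is of restricted type
$(u(r),r)$ for every $r>r_J$. Interpolate between two such pairs, one on each
side of a given $r$. The Marcinkiewicz theorem for Lorentz spaces
[17, Chapter V, Theorem 3.15] shows that $\E$ maps $L^{u(r),r}(O)$ boundedly to
$L^{r,r}=L^r$. The space $L^u(O)$ embeds in $L^{u(r),r}(O)$ if $u>u(r)$, and also
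if $u=u(r)\le r$. The conditions are therefore sufficient.

Conversely, suppose that $\E$ is bounded. Since $\E1=I$, Theorem 1 gives $r>r_J$.
Let $g_i$ be $q^{i/u}$ times the indicator function of $\{|t|=q^{-i}\}$. The
norm $\|g_i\|_u$ does not depend on $i$, while by (\ref{dil})
$$
\|\E g_i\|_r=q^{i(1/u+\kappa/r-1)}\|\E g_0\|_r\ne0 .
$$
Hence $1/u+\kappa/r\le1$. In the case of equality we use a standard
superposition argument (compare [16]). Multiplying $g_i$ by a function
$\psi(f_\eta(t))$ translates $\E g_i$. Modulate $g_1,\ldots,g_N$ in this way and
let the translations move far apart. The sum of these functions has $L^u$ norm
$N^{1/u}\|g_0\|_u$, and the $L^r$ norm of its image tends to
$N^{1/r}\|\E g_0\|_r$. As $N$ is arbitrary, $u\le r$. $\quad\Box$

\medskip
On the line $1/u+\kappa/r=1$, the condition $u\le r$ is equivalent to
$r\ge\kappa+1$. For complete sets it follows from $r>r_J$. For the Vinogradov
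system of degree $k\ge3$ we also have $2n\le\kappa$, and the three theorems take
the following form.

\begin{cor}
Let $k\ge3$, $p\nmid k$, and $J=\{j\le k:\ p\nmid j\}$, so that
$$
\kappa=\binom{k+1}2-p\binom{\lfloor k/p\rfloor+1}2 .
$$
The singular integral converges if and only if $r>\kappa+1$, and the singular
series converges if and only if $r>\kappa+2$. For $r<\infty$, the operator $\E$
is bounded from $L^u(O)$ to $L^r(K^n)$ if and only if $r>\kappa+1$ and
$1/u+\kappa/r\le1$.
\end{cor}

\end{document}
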